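\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Half-depth conditions and modules with Cohen-Macaulay Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{set}[thm]{Setting}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pd}{projdim}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{abstract}
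Costantini proved that an orientable module over a Gorenstein local ring has a Cohen-Macaulay Rees algebra under hypotheses on its reduction number, its local numbers of generators, the depths of its powers, and certain Ext modules. We remove the Ext hypothesis and replace the bound on local numbers of generators by a bound on local reduction numbers. We also show that the depth hypothesis responsible for the Artin-Nagata property can be cut in half. For ideals, this covers cases beyond the theorem of Johnson-Ulrich and Goto-Nakamura-Nishida. Under the halved bound we characterize Gorenstein Rees algebras by reduction numbers, and we show by an example that the bound cannot be rounded down.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Cohen-Macaulay local ring of dimension $d$ with infinite residue field, and let $E$ be a finite torsion-free $R$-module of rank $e>0$. We write $\R(E)=\bigoplus_{j\geq 0}E^j$ for its Rees algebra, $\ell(E)$ for its analytic spread and $r(E)$ for its reduction number. This paper asks how much depth the first few powers $E^j$ need in order to force $\R(E)$ to be Cohen-Macaulay.

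For ideals, the standard answer is due to Johnson and Ulrich and to Goto, Nakamura and Nishida. We give it in the form recorded in \cite[1.1]{Co}.

\begin{thm}[\cite{GNN,JU}]\label{JU}
Let $I$ be an ideal of height $g\geq 2$ and analytic spread $s$, and let $1\leq k\leq s-1$. Suppose that $I$ satisfies $G_s$ and the Artin-Nagata property $AN_{s-k-1}$, that $r(I)\leq k$, and that $\depth I^j\geq d-s+k-j+1$ for $1\leq j\leq k$. Then $\R(I)$ is Cohen-Macaulay.
\end{thm}

Here $AN_n$ means that the $i$-residual intersections of $I$ are Cohen-Macaulay for $g\leq i\leq n$. The later depth estimates of Ghezzi \cite{Gh} and Nishida \cite{Ni} also rest on hypotheses of this type. Over a Gorenstein ring, one obtains $AN_{s-k-1}$ from the bounds $\depth I^j\geq d-g-j+2$ for $1\leq j\leq s-g-k$, by a theorem of Ulrich \cite[2.9]{Ul}. Costantini carried this combination over to modules, using the generic Bourbaki ideals of Simis, Ulrich and Vasconcelos \cite{SUV} and extending work of Lin \cite{Lin}.

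\begin{thm}[{\cite[4.3]{Co}}]\label{Cos}
Let $R$ be Gorenstein and $E$ orientable. Put $s=\ell(E)-e+1$, and let $g\geq2$ be the height of a generic Bourbaki ideal of $E$. Let $1\leq k\leq s-1$ and $t=s-g-k$. Then $\R(E)$ is Cohen-Macaulay provided that $E$ satisfies $G_s$, that $r(E)\leq k$, and that
\begin{itemize}
\item[(i)] $\depth E^j\geq d-s+k-j+1$ for $1\leq j\leq k$;
\item[(ii)] $\depth E^j\geq d-g-j+2$ for $1\leq j\leq t$;
\item[(iii)] when $g=2$, one has $\Ext^{j+1}_{R_\p}(E^j_\p,R_\p)=0$ for $t+1\leq j\leq s-4$ and all primes $\p$ of height $s-1$.
\end{itemize}
\end{thm}

Residual intersections of modules have since been developed in \cite{CFH}, but we know of no later result that weakens these hypotheses. Our goal is to show that (iii) is unnecessary and that (ii) asks for about twice the depth that is needed.

\begin{thm}\label{Intro}
Let $R$, $E$, $s$ and $g$ be as in Theorem \ref{Cos}, with $s\geq 2$. Let $0\leq k\leq s-1$ and $t=s-g-k$. Assume that $E$ satisfies $G_s$, condition {\rm (i)}, and
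\begin{itemize}
\item[(ii$'$)] $\depth E^j_\p\geq \frac12(\hgt\p-g)-j+2$ for $1\leq j\leq t$ and all primes $\p$ with $g\leq\hgt\p\leq\min\{s,\,g+2t+1\}$.
\end{itemize}
If $k>t$, assume that $r(E)\leq k$. If $k\leq t$, assume that $r(E)\leq s-g$ and that $\depth E^j\geq d-g-k-j+2$ for $1\leq j\leq t$. Then $\R(E)$ is Cohen-Macaulay, and its Castelnuovo-Mumford regularity is at most $k$.
\end{thm}

Condition (ii) localizes to $\depth E^j_\p\geq(\hgt\p-g)-j+2$, so Theorem \ref{Intro} contains Theorem \ref{Cos}. For ideals, our hypotheses do not imply the Artin-Nagata property, and in every dimension $d\geq5$ our results apply to ideals that satisfy Theorem \ref{JU} for no value of $k$ (Proposition \ref{Strict}). We do not claim to recover Theorem \ref{JU} when the Artin-Nagata property is known for reasons unrelated to depths of powers.

The proof does not use residual intersections. We cut a free resolution of $\R(E)$ over a polynomial ring into two parts, according to the degrees of the generators. The first part is controlled by the low powers of $E$. The dual of the second part is controlled by the low degrees of the canonical module, which turn out to be powers of $E$ again.

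Several ingredients have precedents. Controlling a complex by a range of consecutive twists goes back to Beilinson \cite{Be}. The principle that self-duality halves a depth requirement is due to Hartshorne and Ogus \cite{HO}. The expected form of the canonical module of a Rees algebra comes from Herzog, Simis and Vasconcelos \cite{HSV}, and embeddings of blowup algebras into their canonical modules were studied by Goto and Iai \cite{GI}. Related dualities for residual intersections appear in \cite{CNT,EU,Ul}, and local reduction numbers are used in \cite{AHT,GNN,Ni}.

The paper is organized as follows.

Section \ref{Prelim} collects facts on Rees algebras, their canonical modules, and depths of complexes.

Section \ref{Duality} contains our first main result, Theorem \ref{Key}, which extends the Cohen-Macaulay property of $\R(E)$ from the punctured spectrum of $R$ to the closed point.

In Section \ref{CM} we apply it at every prime to obtain our second main result, Theorem \ref{Main}. This is a more general form of Theorem \ref{Intro}, in which $R$ need not be Gorenstein and $G_s$ is not assumed. We then derive a Gorenstein criterion (Theorem \ref{Half}), treat modules of projective dimension two (Corollary \ref{pd2}), and show that the halved bound cannot be rounded down (Example \ref{Tango}).

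\section{Preliminaries}\label{Prelim}

Unless stated otherwise, $(R,\m)$ is a Cohen-Macaulay local ring of dimension $d$, with infinite residue field, canonical module $K$ and total ring of fractions $Q$. The localizations of $R$ also have infinite residue fields. The zero module has infinite depth. We use without comment that
$$\depth M_\p\geq \depth M-d+\hgt\p$$
for every finite $R$-module $M$ and every prime $\p$.

\subsection{Rees algebras and reductions}\label{Red}

Let $E$ be a finite torsion-free $R$-module of rank $e>0$. Its Rees algebra $A=\R(E)$ is the quotient of $\Sym(E)$ by its $R$-torsion, and $E^j=A_j$. The analytic spread is $\ell(E)=\dim A/\m A$. One has $\dim A=d+e$, and $e\leq\ell(E)\leq d+e-1$ if $d>0$ \cite[2.2 and 2.3]{SUV}.

A submodule $U$ is a reduction of $E$ if $E^{r+1}=UE^r$ for some $r$. The minimal reductions are the reductions generated by $\ell(E)$ elements, and $r(E)$ is the least $r$ that occurs for one of them. It is attained by general elements. Reductions localize, so $\ell(E_\p)\leq\ell(E)$.

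The module $E$ is \emph{orientable} if $(\bigwedge^eE)^{**}\cong R$. It satisfies $G_s$ if $\mu(E_\p)\leq\hgt\p+e-1$ whenever $1\leq\hgt\p\leq s-1$. In particular, $G_2$ means that $E$ is free in codimension one. We put
$$\mathcal{P}(E)=\{\p\in\operatorname{Spec}R \mid E_\p \text{ is not free and } \ell(E_\p)=\hgt\p+e-1\}.$$

Let $S=R[T_1,\ldots,T_N]$ be standard graded. For every $N\geq\ell(E)$ there is a finite homogeneous map $S\to A$ such that $A$ is generated over $S$ in degrees at most $r(E)$. Indeed, send $\ell(E)$ of the variables to generators of a suitable minimal reduction, and the others to zero.

The Castelnuovo-Mumford regularity is $\operatorname{reg}A=\max\{i+j\mid H^i_{A_+}(A)_j\neq0\}$. For any finite homogeneous map $S\to A$ it equals $\max\{j-i\mid \Tor_i^S(A,R)_j\neq0\}$; see \cite{BCV}. In particular $r(E)\leq\operatorname{reg}A$.

If $A$ is Cohen-Macaulay, then $\m A$ has grade $d+e-\ell(E)$, and so
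\begin{equation}\label{Burch}
\depth E^j\geq d+e-\ell(E)\quad\text{for all } j.
\end{equation}

\subsection{Generic Bourbaki ideals}

We need these ideals only to compare our results with earlier ones.

\begin{thm}[{\cite[Section 3]{SUV}; see also \cite[Section 2.2]{Co}}]\label{Bourbaki}
Let $E$ be orientable, free in codimension one, and not free. After a generic extension $R''=R[Z]_{\m R[Z]}$, the quotient of $E''=E\otimes R''$ by $e-1$ generic elements $x_1,\ldots,x_{e-1}$ is isomorphic to an ideal $I$ of height $g\geq2$, called a generic Bourbaki ideal of $E$. It has the following properties.
\begin{itemize}
\item[(a)] $\ell(I)=\ell(E)-e+1$ and $r(I)\leq r(E)$. If $E$ satisfies $G_s$, so does $I$.
\item[(b)] If $g\geq3$, then $E\cong R^{e-1}\oplus L$ for an $R$-ideal $L$ of height $g$.
\item[(c)] If $\R(E)$ is Cohen-Macaulay, then $x_1,\ldots,x_{e-1}$ is a regular sequence on $\R(E'')$ with quotient $\R(I)$.
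\end{itemize}
\end{thm}

Because of (b), the following setting is general enough for our purposes.

\begin{set}\label{Set}
The module $E$ is finite, torsion-free, orientable, free in codimension one, and of rank $e>0$. We put $A=\R(E)$. Either $g=2$, or $E$ is a proper ideal of height $g\geq2$.
\end{set}

In this setting $E_\p$ is free whenever $\hgt\p<g$.

\subsection{Canonical modules}\label{Can}

Given a finite homogeneous map $S=R[T_1,\ldots,T_N]\to A$, put
$$c=N-e,\qquad \omega_S=K\otimes_RS(-N),\qquad \omega_A=\Ext^c_S(A,\omega_S).$$
The modules $\Ext^i_S(A,\omega_S)$ vanish for $i<c$. They vanish for all $i>c$ if and only if $A$ is Cohen-Macaulay \cite[Chapter 3]{BH}.

The graded $A$-module $\omega_A$ does not depend on $S$. To compare two choices, adjoin one variable $T\mapsto a$ at a time and use the sequence $0\to A[T](-1)\xrightarrow{T-a}A[T]\to A\to0$. The formation of $\omega_A$ commutes with localization at primes of $R$. Moreover $\omega_A$ is $R$-torsion-free, because $\Ext^c_S(A/xA,\omega_S)=0$ for every regular element $x\in R$.

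Write $KE^j$ for $K\otimes_RE^j$ modulo torsion if $j\geq0$, and set $KE^j=K$ for $j<0$. In Setting \ref{Set}, the \emph{expected canonical module} is
$$\Omega=\bigoplus_{n\geq e}\Omega_n,\qquad \Omega_n=KE^{\,n-e-g+2}.$$
For $g=2$, this is $K\otimes_RA(-e)$ modulo $R$-torsion. For an ideal $I$, with $A=R[Iy]$, it is the submodule $\bigoplus_{n\geq1}I^{n-g+1}Ky^n$ of $K[y]$. In both cases $\Omega$ is a finite graded $A$-module generated in degrees at most $e+g-2$.

\begin{lemma}\label{Identify}
In Setting \ref{Set}, one can identify the graded $A$-modules $\Omega\otimes_RQ$ and $\omega_A\otimes_RQ$ in such a way that $\Omega_\p=(\omega_A)_\p$ whenever $E_\p$ is free.
\end{lemma}

\begin{proof}
Define $S\to A$ by a surjection $R^N\to E$ with kernel $Z$, and let $V\subseteq\operatorname{Spec}R$ be the free locus of $E$. Over $V$, the module $Z$ is locally a direct summand of rank $c$, and $A$ is resolved by the Koszul complex with terms $\bigwedge^iZ\otimes S(-i)$. Also $(\bigwedge^cZ)^*|_V\cong\bigwedge^eE|_V\cong\mathcal{O}_V$ by orientability. Hence
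$$\omega_A|_V\cong\big(({\textstyle\bigwedge^c}Z)^*\otimes K\otimes A(c-N)\big)|_V\cong (K\otimes A(-e))|_V=\Omega|_V$$
as sheaves of graded $A$-modules. The stalks of this isomorphism at the minimal primes of $R$ give the identification.
\end{proof}

From now on we regard $\Omega$ and $\omega_A$ as submodules of $\omega_A\otimes_RQ$.

\subsection{Depth of complexes}

Complexes are indexed cohomologically. We say \emph{position} for the cohomological index and \emph{degree} for the internal grading. For a complex $X$ of $R$-modules with bounded, not necessarily finite, cohomology, put
$$\sup X=\sup\{i\mid H^i(X)\neq0\},\qquad \depth X=\inf\{i\mid H^i_\m(X)\neq0\}.$$
Thus depth is always taken with respect to $\m$, also for complexes of $S$-modules. We use three standard facts.
\begin{itemize}
\item[(D1)] The Depth Lemma holds for exact triangles. If $X^i=0$ for $i\ll0$, then $\depth X\geq\inf_i\{\depth X^i+i\}$.
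\item[(D2)] If the cohomology of $X$ is supported at $\m$, then $H^i_\m(X)=H^i(X)$. Such a complex is exact as soon as $\depth X>\sup X$.
\item[(D3)] If the cohomology of $X$ is finite over $R$, then $\sup\RHom_R(X,K)=d-\depth X$, by local duality.
\end{itemize}

\section{A duality criterion}\label{Duality}

The following data are fixed throughout this section.

\begin{set}\label{SetS}
Let $E$ be a finite torsion-free $R$-module of rank $e>0$, and let $S=R[T_1,\ldots,T_N]\to A=\R(E)$ be a finite homogeneous map. Put $c=N-e$ and $\delta=d-c$, and assume that $\delta\geq1$. Let
$$D(-)=\RHom_S(-,\omega_S)[c].$$
\end{set}

The functor $D$ is a duality on complexes of graded $S$-modules with bounded finite cohomology. On a complex of free modules that is bounded above, we compute it as $\Hom_S(-,\omega_S)[c]$. The complex $D(A)$ has no cohomology in negative positions, and $H^0(D(A))=\omega_A$. The ring $A$ is Cohen-Macaulay if and only if $\sup D(A)\leq0$.

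Let $M$ be a finite graded $S$-module with minimal graded free resolution $F$. We denote by $F\langle k\rangle$ the subcomplex spanned by the basis elements of degree at most $k$. We denote by $P(M,j)$ the degree $j$ part of the Koszul complex of $T_1,\ldots,T_N$ on $M$. It has $\bigwedge^iR^N\otimes M_{j-i}$ in position $-i$.

The complex $L_j=[F\otimes_SR]_j$ is a minimal complex of finite free $R$-modules, and it is isomorphic to $P(M,j)$ in the derived category. Koszul homology is finite over $R$, so $L_j=0$ for almost all $j$. The $F\langle j\rangle$ therefore form a finite filtration of $F$, split in each position, with
\begin{equation}\label{Filt}
\begin{aligned}
F\langle j\rangle/F\langle j-1\rangle&\cong L_j\otimes_RS(-j),\\
D\big(F\langle j\rangle/F\langle j-1\rangle\big)&\cong\Hom_R(L_j,K)\otimes_RS(j-N)[c].
\end{aligned}
\end{equation}
In particular, $F\langle k\rangle$ and $F/F\langle k\rangle$ have bounded cohomology, even if $F$ is infinite.

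\begin{lemma}\label{Estimates}
Suppose that $\depth M_j\geq u+k-j$ for all $j\leq k$. Then
\begin{itemize}
\item[(a)] $\depth P(M,j)\geq u+k-j$ for all $j\leq k$;
\item[(b)] $\depth F\langle k\rangle\geq u$;
\item[(c)] $\sup D(F\langle k\rangle)\leq\delta-u$ and $\depth D(F\langle k\rangle)\geq\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
The term of $P(M,j)$ in position $-i$ has depth at least $u+k-j+i$, so (a) follows from (D1). Thus $\depth L_j\geq u$ for $j\leq k$, and (D3) gives $\sup\Hom_R(L_j,K)[c]\leq d-u-c=\delta-u$. Now (b) and the first part of (c) follow from \eqref{Filt}. Finally, $D(F\langle k\rangle)$ starts in position $-c$ and its terms are direct sums of copies of $K$ as $R$-modules. Its depth is at least $d-c$ by (D1).
\end{proof}

\begin{lemma}\label{Window}
Let $X$ be a complex of graded $S$-modules with bounded finite cohomology, and let $b$ be an integer. If $X$ is exact in degrees at most $b$, and $R\otimes^{\mathbf L}_SX$ is exact in degrees greater than $b$, then $X$ is exact.
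\end{lemma}

\begin{proof}
Compute $R\otimes^{\mathbf L}_SX$ with the Koszul complex. Its degree $n$ part has a finite filtration whose factors are sums of shifts of $X_{n-i}$, for $0\leq i\leq N$. So it is exact for $n\leq b$, hence for all $n$. If $X$ were not exact, its top nonzero cohomology module $H$ would satisfy $H\otimes_SR=0$. This contradicts the graded Nakayama Lemma.
\end{proof}

We can now prove our first main result.

\begin{thm}\label{Key}
In Setting \ref{SetS}, let $k\geq0$ and $b=N-1-k$. Let $\varphi\colon W\to\omega_A$ be a homogeneous map of finite graded $S$-modules, and let $u\geq\delta$ and $v\geq\delta+1$ be integers. Assume the following.
\begin{itemize}
\item[(a)] For every prime $\q\neq\m$ of $R$, the ring $A_\q$ is Cohen-Macaulay and $\varphi_\q$ is bijective in degrees at most $b$.
\item[(b)] $\depth E^j\geq u+k-j$ for $0\leq j\leq k$, and $\depth W_n\geq v+b-n$ for $n\leq b$.
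\item[(c)] Either $u\geq2$, or else $v\geq\delta+2$ and $A$ is generated over $S$ in degrees at most $k$.
\end{itemize}
Then $A$ is Cohen-Macaulay, $\operatorname{reg}A\leq k$, and $\varphi$ is bijective in degrees at most $b$. If $u\geq\delta+1$, then $\varphi$ is also surjective.
\end{thm}

\begin{proof}
Let $F$ and $G$ be the minimal graded free resolutions of $A$ and $W$. Put $F'=F\langle k\rangle$, $F''=F/F'$ and $G'=G\langle b\rangle$. There is an exact sequence of complexes
\begin{equation}\label{Dual}
0\to D(F'')\to D(F)\to D(F')\to0.
\end{equation}
The terms of $D(F')$ are sums of modules $K\otimes S(j-N)$ with $j\leq k$. They vanish in degrees at most $b$.

\emph{Step 1: a comparison map.} Since $D(F)$ has no cohomology in negative positions, there is a natural morphism $\omega_A\to D(F)$ in the derived category. Its composite with $\varphi$ is represented by a homogeneous chain map $\psi\colon G\to D(F)$, and $H^0(\psi)=\varphi$. The complex $G'$ is generated in degrees at most $b$, so it maps to zero in $D(F')$. Hence $\psi$ restricts to
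$$\alpha\colon G'\to D(F'').$$
In degrees at most $b$ we have $G'=G$, $D(F'')=D(F)$ and $\alpha=\psi$.

Let $\q\neq\m$. By (a), the cone of $\alpha_\q$ is exact in degrees at most $b$. By \eqref{Filt}, both $R\otimes_S^{\mathbf L}G'$ and $R\otimes_S^{\mathbf L}D(F'')$ are exact in degrees greater than $b$. Lemma \ref{Window}, applied over $R_\q$, shows that $\alpha_\q$ is a quasi-isomorphism. Dualizing $\alpha$, we get an exact triangle
$$C\longrightarrow F''\xrightarrow{\,D(\alpha)\,}D(G')\longrightarrow C[1]$$
in which the cohomology of $C$ is bounded and supported at $\m$.

\emph{Step 2: the complex $C$ is exact.} Lemma \ref{Estimates} and (b) give
$$\depth F'\geq u,\qquad \depth D(G')\geq\delta,\qquad \sup D(G')\leq\delta-v.$$
Moreover $\depth F=\depth A\geq1$, because $A$ is torsion-free and $d\geq1$. Thus $\depth F''\geq\min\{1,u-1\}$, and the triangle yields
$$\depth C\geq\min\{1,\,u-1\},\qquad \sup C\leq\max\{\sup F'',\,\delta-v+1\}.$$
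If $u\geq2$, then $\depth C\geq1$ and $\sup C\leq0$. In the other case of (c), the term of $F''$ in position $0$ vanishes and $\delta-v+1\leq-1$. Then $\sup C\leq-1$, while $\depth C\geq0$ since $u\geq1$. In both cases $C$ is exact by (D2). So $D(\alpha)$ is a quasi-isomorphism, and therefore so is $\alpha$.

\emph{Step 3: the conclusions.} We now have $\sup D(F'')=\sup G'\leq0$. Lemma \ref{Estimates} gives $\sup D(F')\leq\delta-u\leq0$. By \eqref{Dual}, $\sup D(F)\leq0$, so $A$ is Cohen-Macaulay. In degrees at most $b$, the map $\varphi$ equals $H^0(\alpha)$ and is bijective. If $u\geq\delta+1$, then $H^0(D(F'))=0$, so the composite $H^0(G')\cong H^0(D(F''))\to\omega_A$ is onto. This composite factors through $\varphi$.

It remains to show that $\Tor_i^S(A,R)_j\neq0$ implies $j-i\leq k$. This is clear for $j\leq k$. Let $j>k$, and put $n=N-j$, so that $b-n=j-k-1\geq0$. From $F''\simeq D(G')$ and \eqref{Filt} we obtain
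$$P(A,j)\simeq[R\otimes_S^{\mathbf L}D(G')]_j\simeq\RHom_R(P(W,n),K)[c].$$
By Lemma \ref{Estimates}(a) and (D3),
$$\sup P(A,j)\leq d-(v+b-n)-c=\delta-v+1+k-j\leq k-j.$$
Since $\Tor^S_i(A,R)_j=H^{-i}(P(A,j))$, the proof is complete.
\end{proof}

\section{Cohen-Macaulay and Gorenstein Rees algebras}\label{CM}

We will apply Theorem \ref{Key} to a submodule $W$ of the expected canonical module. The first task is to place $W$ inside $\omega_A$. Bounds on reduction numbers achieve this without any depth hypothesis.

\begin{lemma}\label{Embed}
In Setting \ref{Set}, let $n$ be an integer such that $r(E_\p)\leq\hgt\p+e-2-n$ for all $\p\in\mathcal{P}(E)$. Then $\Omega_n\subseteq[\omega_A]_n$.
\end{lemma}

\begin{proof}
Write $\omega_n=[\omega_A]_n$, and suppose that $(\Omega_n+\omega_n)/\omega_n\neq0$. After localizing at a minimal prime of its support, this module has finite length. By Lemma \ref{Identify}, $E$ is not free, so $d\geq2$. Since $\Omega_n+\omega_n$ is torsion-free, we get $\depth\omega_n=1$.

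Choose $S\to A$ as in Section \ref{Red} with $N=\ell(E)$, so that $\delta=d+e-\ell(E)\geq1$. Let $F$ be the minimal resolution of $A$, and let $X=D(F)_n$. This complex starts in position $-c$ and consists of sums of copies of $K$, so $\depth X\geq\delta$. Suppose that $\delta=1$. Then $\m\in\mathcal{P}(E)$, and the hypothesis reads $n<N-r(E)$. The term $\Hom_S(F^0,\omega_S)$ lives in degrees at least $N-r(E)$, so $X^{-c}=0$. Hence $\depth X\geq2$ in all cases.

The cone of $\omega_n\to X$ has cohomology only in positive positions, so its depth is at least $1$. The Depth Lemma gives $\depth\omega_n\geq2$, a contradiction.
\end{proof}

The following is the general form of our improvement of Theorem \ref{Cos}. When $R$ is Gorenstein, $KE^j$ is just $E^j$.

\begin{thm}\label{Main}
In Setting \ref{Set}, let $s$ and $k$ be integers with
$$\max\{g,\,\ell(E)-e+1\}\leq s\leq d\quad\text{and}\quad 0\leq k\leq s-1,$$
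and put $t=s-g-k$. Assume the following.
\begin{itemize}
\item[(a)] For every $\p\in\mathcal{P}(E)$ of height $h$,
$$r(E_\p)\leq\begin{cases}h-g&\text{if } h\leq g+2t,\\ h-g-t&\text{if } h>g+2t.\end{cases}$$
\item[(b)] $\depth E^j\geq d-g-t-j+1$ for $1\leq j\leq k$, and $\depth KE^j\geq d-g-k-j+2$ for $1\leq j\leq t$.
\item[(c)] For $1\leq j\leq t$ and every prime $\p$ of height $h$ with $g\leq h\leq s$, both $E^j_\p$ and $(KE^j)_\p$ have depth at least $\frac12(h-g)-j+2$.
\end{itemize}
Then $A=\R(E)$ is Cohen-Macaulay and $\operatorname{reg}A\leq k$. If $R$ is Gorenstein and $k\leq t$, then moreover $\omega_A\cong\Omega$.
\end{thm}

\begin{proof}
Put $b_0=e+g-2+t$, and let $W$ be the $A$-submodule of $\Omega$ generated in degrees at most $b_0$. It is generated in degrees at most $e+g-2+\min\{t,0\}$. Every $\p\in\mathcal{P}(E)$ has height at least $g$, so (a) implies $r(E_\p)\leq\hgt\p-g-\min\{t,0\}$. By Lemma \ref{Embed}, $W\subseteq\omega_A$.

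We prove the following statement by induction on $h=\hgt\p$:
\begin{center}
$A_\p$ is Cohen-Macaulay, and $W_\p=(\omega_A)_\p$ in degrees at most $b_0$.
\end{center}
If $E_\p$ is free, this follows from Lemma \ref{Identify}. So assume that $E_\p$ is not free. Then $h\geq g$.

In each case below we choose integers $\sigma$, $\kappa$, $\tau$ with
$$\ell(E_\p)-e+1\leq\sigma\leq h,\qquad \kappa\geq0,\qquad \tau\leq t,\qquad \kappa+\tau=\sigma-g.$$
We take a polynomial ring over $R_\p$ in $N=\sigma+e-1$ variables, mapping to $A_\p$ as in Section \ref{Red}. We then apply Theorem \ref{Key} to the inclusion $W_\p\subseteq(\omega_A)_\p$, with $\kappa$ in place of $k$. Thus
$$\delta=h-\sigma+1,\qquad b=e+g-2+\tau\leq b_0.$$
Hypothesis \ref{Key}(a) holds by induction. For $n\leq b$, the module $W_n$ is zero if $n<e$, is $K$ if $e\leq n\leq e+g-2$, and is $KE^j$ if $n=e+g-2+j$ with $j\geq1$. Hypothesis \ref{Key}(b) therefore follows from
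\begin{align}
u+\kappa&\leq h, & \depth E^j_\p&\geq u+\kappa-j\quad(1\leq j\leq\kappa),\label{U}\\
v&\leq\delta+1+\kappa, & \depth(KE^j)_\p&\geq v+\tau-j\quad(1\leq j\leq\tau).\label{V}
\end{align}
The inequalities on the left account for $E^0_\p=R_\p$ and for the copies of $K_\p$.

\emph{Case 1: $h\leq s$ and $h\leq g+2t$.} Take $\sigma=h$, so that $\delta=1$, and take $u=v=2$.

If $h<s$, let $\kappa=\lfloor(h-g)/2\rfloor$ and $\tau=\lceil(h-g)/2\rceil$. Then $\kappa\leq\tau\leq t$. Since depths are integers, (c) gives the depth bounds in \eqref{U} and \eqref{V}.

If $h=s$, then $k\leq t$, and we let $\kappa=k$ and $\tau=t$. The depth bound in \eqref{U} follows from (c), as $k\leq(h-g)/2$. The one in \eqref{V} follows from (b).

In both situations $\kappa\leq h-2$, so the inequalities on the left hold. Since $u=2=\delta+1$, Theorem \ref{Key} shows that $A_\p$ is Cohen-Macaulay and that $W_\p=(\omega_A)_\p$ in \emph{all} degrees.

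\emph{Case 2: $g+2t<h\leq s$.} Take $\tau=t$ and $v=3$. We have $\lceil(h-g)/2\rceil\geq t+1$, so (c) gives the depth bound in \eqref{V}. Put
$$k_h=h-g-t=k-(s-h).$$
Then $k_h\leq\min\{k,h-1\}$. Also $k_h>t$ and $k_h\geq-t$, so $k_h\geq1$. By (b), $\depth E^j_\p\geq k_h+1-j$ for $1\leq j\leq k_h$.

If $\p\in\mathcal{P}(E)$, take $\sigma=h$, $\kappa=k_h$ and $u=\delta=1$. Then \eqref{U} and \eqref{V} hold, $v=\delta+2$, and $r(E_\p)\leq\kappa$ by (a). This is the second alternative of \ref{Key}(c).

If $\p\notin\mathcal{P}(E)$, then $\ell(E_\p)\leq h+e-2$. Take $\sigma=h-1$, $\kappa=k_h-1$ and $u=\delta=2$. Again \eqref{U} and \eqref{V} hold, and we are in the first alternative of \ref{Key}(c).

In both situations $b=b_0$, so Theorem \ref{Key} gives the statement.

\emph{Case 3: $h>s$.} Take $\sigma=s$, $\kappa=k$, $\tau=t$, $u=\delta=h-s+1\geq2$ and $v=\delta+1$. Then $u+k\leq h$ because $k\leq s-1$. Since
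$$u+k=h-g-t+1\quad\text{and}\quad v+t=h-g-k+2,$$
the depth bounds in \eqref{U} and \eqref{V} are the localizations of (b). Theorem \ref{Key} applies with $b=b_0$.

This completes the induction, and $A$ is Cohen-Macaulay. The remaining assertions are clear if $E$ is free. Otherwise, at $\p=\m$ we have $h\geq s$, and in every case our choice satisfies $\kappa\leq k$. So $\operatorname{reg}A\leq k$.

Finally, let $R$ be Gorenstein and $k\leq t$. Then $s\leq g+2t$, so $\m$ falls under Case 1 or Case 3. In Case 1 we have seen that $W=\omega_A$. In Case 3, the bound \eqref{V} and the inequality $k\leq s-2$ show that \eqref{U} also holds with $u=\delta+1$, so again $W=\omega_A$. As $t\geq0$, we have $W=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Intro}]
The module $E$ satisfies $G_2$, and $g\leq s\leq d$ by Theorem \ref{Bourbaki}(a). If $g\geq3$, write $E\cong R^{e-1}\oplus L$ as in Theorem \ref{Bourbaki}(b). Then $\R(E)$ is a polynomial ring over $\R(L)$, so $\ell(L)=s$ and $r(L)=r(E)$. Moreover $L$ satisfies $G_s$, and $L^j$ is a direct summand of $E^j$. We may thus replace $E$ by $L$ and assume that we are in Setting \ref{Set}. We check the hypotheses of Theorem \ref{Main}.

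Let $\p\in\mathcal{P}(E)$ have height $h$. Then $g\leq h\leq s$, because $\ell(E_\p)\leq\ell(E)$. If $h<s$, then $G_s$ gives $\mu(E_\p)=\ell(E_\p)$, so $r(E_\p)=0$; the bounds in \ref{Main}(a) are nonnegative for $h\geq g$. If $h=s$, then minimal reductions of $E$ localize to minimal reductions of $E_\p$, so $r(E_\p)\leq r(E)$. Since $s\leq g+2t$ exactly when $k\leq t$, this proves \ref{Main}(a).

The first half of \ref{Main}(b) is (i). The second half is assumed if $k\leq t$, and it follows from (i) if $k>t$.

For $h\leq g+2t+1$, condition \ref{Main}(c) is (ii$'$). If $g+2t+2\leq h\leq s$, then $k>t$, and (i) gives
$$\depth E^j_\p\geq h-g-t-j+1\geq\tfrac12(h-g)-j+2$$
for $1\leq j\leq t$.
\end{proof}

When $t\leq0$, the canonical module does not appear in the hypotheses of Theorem \ref{Main}. This gives the next corollary. It removes from \cite[4.8 and 4.9]{Co} the assumption that $R$ is Gorenstein in codimension $s-1$, and it removes the Ext hypothesis from \cite[4.8]{Co}.

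\begin{cor}\label{Large}
Let $R$ be any Cohen-Macaulay local ring of dimension $d$ with infinite residue field. Let $E$ be a finite torsion-free orientable module of rank $e$ satisfying $G_s$, where $s=\ell(E)-e+1\geq2$. Let $g\geq2$ be the height of a generic Bourbaki ideal of $E$, and let $k\in\{s-g,\,s-g+1\}$. If $r(E)\leq k$ and $\depth E^j\geq d-s+k-j+1$ for $1\leq j\leq k$, then $\R(E)$ is Cohen-Macaulay.
\end{cor}

\begin{proof}
As above, we may assume that $g=2$ or that $E$ is an ideal of height $g$. The hypotheses pass to the completion of $R$, since $G_s$ is a condition on heights of Fitting ideals. The conclusion descends, so we may assume that $R$ has a canonical module. Condition \ref{Main}(a) is checked as in the previous proof. Since $t\leq0$, the second half of \ref{Main}(b) and condition \ref{Main}(c) are empty.
\end{proof}

At the other extreme, we may take $k$ and $t$ nearly equal. Then the halved bound is the only depth hypothesis left, and the condition on reduction numbers becomes necessary as well. Earlier Gorenstein criteria for associated graded rings in terms of depths of powers can be found in \cite{GNN,JU}; to our knowledge, the bounds there grow like $\hgt\p$ rather than $\frac12\hgt\p$.

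\begin{thm}\label{Half}
In Setting \ref{Set}, let $R$ be Gorenstein with $d\geq g$. Assume that
\begin{equation}\label{H}
\depth E^j_\p\geq\tfrac12(\hgt\p-g)-j+2\quad\text{for all } j\geq1 \text{ and all } \p \text{ with } \hgt\p\geq g.
\end{equation}
Then the following are equivalent.
\begin{itemize}
\item[(a)] $A=\R(E)$ is Cohen-Macaulay and $\omega_A\cong\Omega$.
\item[(b)] $r(E_\p)\leq\hgt\p-g$ for all $\p\in\mathcal{P}(E)$.
\item[(c)] $\operatorname{reg}\R(E_\p)\leq\frac12(\hgt\p-g)$ for all $\p$ with $\hgt\p\geq g$.
\end{itemize}
If $g=2$, these conditions hold if and only if $\R(E)$ is Gorenstein. If $E=I$ is an ideal of height $g$, they imply that the associated graded ring $\mathcal{G}(I)$ is Gorenstein.
\end{thm}

For a prime $\p\supseteq I$, inequality \eqref{H} reads $\depth(R/I^j)_\p\geq\frac12\dim(R/I)_\p-j+1$. The classical bound of \cite[2.9]{Ul} is the same inequality without the factor $\frac12$.

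\begin{proof}
Assume (b), and take $s=d$, $k=\lfloor(d-g)/2\rfloor$ and $t=\lceil(d-g)/2\rceil$. Every prime has height at most $g+2t$, so \ref{Main}(a) holds. By \eqref{H} we have $\depth E^j\geq t-j+2$, which gives \ref{Main}(b). Condition \ref{Main}(c) is part of \eqref{H}. Hence Theorem \ref{Main} yields (a).

Assume (a), and let $\p$ have height $h\geq g$. Apply Theorem \ref{Key} over $R_\p$ to an isomorphism $\Omega_\p\to(\omega_A)_\p$, with $N=h+e-1$, $k=\lfloor(h-g)/2\rfloor$ and $u=v=2$. Hypothesis \ref{Key}(a) is clear, and \ref{Key}(b) follows from \eqref{H} as in Case 1 of the proof of Theorem \ref{Main}. This proves (c). Finally, (c) implies (b) because $r(E_\p)\leq\operatorname{reg}\R(E_\p)$.

If $g=2$, then $\Omega=A(-e)$, so (a) implies that $A$ is Gorenstein. Conversely, if $A$ is Gorenstein, then $\omega_A\cong A(a)$ for some $a$. Localizing at a minimal prime of $R$ shows that $a=-e$.

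The last assertion is a known consequence of (a), going back to \cite{HSV}; we recall the argument. Write $A=R[Iy]$ and take colons in $Q[y,y^{-1}]$. The ring $\mathcal{G}(I)=A/IA$ is Cohen-Macaulay \cite{Hu}, with canonical module $(\Omega:IA)/\Omega$. Likewise $(\Omega:A_+)/\Omega$ is the canonical module of $R$, concentrated in degree zero. Since $R:_QI=R$, we get $\Omega:A_+=\bigoplus_{n\geq0}I^{n-g+1}y^n$. From $A_+=yIA$ it follows that $\Omega:IA=\bigoplus_{n\geq1}I^{n-g}y^n$. So the canonical module of $\mathcal{G}(I)$ is $\mathcal{G}(I)(-g)$.
\end{proof}

Condition (ii) of Theorem \ref{Cos} allows the depth to drop by one with each power, as it does in projective dimension one. The halved bound allows it to drop by two.

\begin{cor}\label{pd2}
Let $R$ be Gorenstein of dimension $d\geq3$. Let $E$ be a finite module of projective dimension two and rank $e$ that is free on the punctured spectrum.
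\begin{itemize}
\item[(a)] If $d$ is even, then $\R(E)$ is Gorenstein if and only if $\ell(E)<d+e-1$ or $r(E)\leq d-2$. In this case $r(E)\leq\frac d2-1$.
\item[(b)] If $d$ is odd, and $\ell(E)<d+e-1$ or $r(E)\leq\frac{d-1}2$, then $\R(E)$ is Cohen-Macaulay.
\end{itemize}
\end{cor}

\begin{proof}
The module $E$ is torsion-free, because it has positive depth and is free on the punctured spectrum. It is orientable because it has finite projective dimension. So we are in Setting \ref{Set} with $g=2$, and $\mathcal{P}(E)\subseteq\{\m\}$.

We claim that $\depth E^j\geq d-2j$. We may assume that $2j<d$. Apply the Dold-Puppe extension of the functor $\Sym^j$ to the minimal free resolution of $E$. The result is a complex of finite free modules of length at most $2j$, with zeroth homology $\Sym^j(E)$ \cite[Section 4]{DP}. The construction commutes with localization and preserves homotopy equivalences, so this complex is acyclic on the punctured spectrum. By the Acyclicity Lemma it is acyclic. Hence $\depth\Sym^j(E)\geq d-2j>0$. It follows that $\Sym^j(E)$ is torsion-free and equals $E^j$, which proves the claim.

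If $d=2m$, then \eqref{H} asks for $\depth E^j\geq m+1-j$. This follows from the claim for $j\leq m-1$, and from torsion-freeness for $j\geq m$. Thus (a) follows from Theorem \ref{Half}.

If $d=2m+1$, apply Theorem \ref{Main} with $s=d$, $k=m$ and $t=m-1$. Its hypotheses ask that $r(E)\leq m$ if $\m\in\mathcal{P}(E)$, that $\depth E^j\geq m+1-j$ for $j\leq m$, and that $\depth E^j\geq m+2-j$ for $j\leq m-1$. The first is assumed, and the other two follow from the claim.
\end{proof}

The numerical conditions in Corollary \ref{pd2} hold whenever $\mu(E)\leq d+e-1$, since then $\ell(E)<d+e-1$ or $r(E)=0$. An example in every dimension is the cokernel of the map $\bigwedge^{d-1}R^d\to\bigwedge^{d-2}R^d$ in the Koszul complex of a system of parameters. For $\mu(E)=d+e-1$, the conclusion is close to known results on the Huneke-Ulrich ideals \cite{HU} and on sections of Buchsbaum-Rim sheaves \cite{MNP}, where the same dependence on parity occurs. Corollary \ref{pd2} places no bound on $\mu(E)$.

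These modules show that our criteria reach beyond the earlier general ones, for modules and for ideals.

\begin{prop}\label{Strict}
Let $E$ satisfy the hypotheses of Corollary \ref{pd2}, including the numerical condition in {\rm (a)} or {\rm (b)}. Assume that $d\geq5$ and that $2$ is a unit in $R$. Let $I$ be a generic Bourbaki ideal of $E$. Then Theorem \ref{Main} applies to both $E$ and $I$. However, there is no $k$ for which $E$ satisfies the hypotheses of Theorem \ref{Cos}, or for which $I$ satisfies those of Theorem \ref{JU}.
\end{prop}

\begin{proof}
Let $\mathbb{F}$ be the minimal free resolution of $E$. The complex $\mathbb{F}\otimes\mathbb{F}$ is acyclic by the Acyclicity Lemma. Its symmetric summand is a minimal resolution of $\Sym^2(E)=E^2$, with last term $\Sym^2(\mathbb{F}_2)\neq0$. Thus $\depth E=d-2$ and $\depth E^2=d-4$.

Put $s=\ell(E)-e+1$. Since $\R(E)$ is Cohen-Macaulay, \eqref{Burch} gives $s\geq5$. Also $I$ has height two. Otherwise, by Theorem \ref{Bourbaki}(b), $E$ would have an $\m$-primary ideal as a summand, and hence depth one.

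Because $\depth E<d-1$, condition (ii) of Theorem \ref{Cos} forces $t\leq0$, that is, $k\geq s-2\geq3$. Then (i) requires $\depth E^2\geq d-3$, which is false.

By Theorem \ref{Bourbaki}(c), $I^j$ has a resolution whose $i$th term is a direct sum of copies of $(E'')^{j-i}$, for $0\leq i\leq j$. Therefore $\depth I^j\geq d-2j$, with equality for $j=1,2$. Non-maximal primes of $R''$ contract to non-maximal primes of $R$, so $\pd I^j_\q\leq j$ at every such prime $\q$. In particular \eqref{H} holds at these primes. Moreover $I$ satisfies $G_d$, so $r(I_\q)=0$ for all non-maximal $\q\in\mathcal{P}(I)$. Together with Theorem \ref{Bourbaki}(a), this shows that Theorem \ref{Main} applies to $I$ with the same parameters as for $E$.

The ring $R''/I$ has dimension $d-2$ and depth $d-3>0$, and it is Cohen-Macaulay on the punctured spectrum. So $I$ is unmixed and not Cohen-Macaulay. Its links are then not Cohen-Macaulay \cite{PS}, and $AN_2$ fails. Theorem \ref{JU} would thus require $k\geq s-2$, and hence $\depth I^2\geq d-3$, which is false.
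\end{proof}

We close by showing that $\frac12(\hgt\p-g)$ cannot be replaced by its integer part in Theorem \ref{Main} or Theorem \ref{Half}, even over a regular ring. In particular, hypothesis \ref{Main}(c) cannot be dropped.

\begin{ex}\label{Tango}
Let $R=\mathbb{C}[x_1,\ldots,x_5]_{(x_1,\ldots,x_5)}$, with punctured spectrum $Y$. A twist $\mathcal{T}$ of Tango's bundle \cite{Ta} is a rank three vector bundle on $\mathbb{P}^4$ with an exact sequence
$$0\to T_{\mathbb{P}^4}(-2)\to\mathcal{O}^7\to\mathcal{T}\to0.$$
Let $\mathcal{Z}$ be its pullback to $Y$. The sequence gives $H^1(Y,\mathcal{Z})=0$ and $H^2(Y,\mathcal{Z})\cong\mathbb{C}$. So $Z=\Gamma(Y,\mathcal{Z})$ is a reflexive module of depth three. Since $\bigwedge^2\mathcal{Z}\cong\mathcal{Z}^*$, Serre duality gives $H^2(Y,\bigwedge^2\mathcal{Z})\neq0$.

Let $f_1,\ldots,f_n$ generate $Z^*$, and embed $Z$ into $F=R^{5n}$ by the functionals $x_af_i$. This embedding splits locally on $Y$. Hence $E=F/Z$ is free on $Y$, has depth two, and is torsion-free and orientable. If $e$ is its rank, then $\ell(E)\leq\mu(E)\leq e+3$, so $\mathcal{P}(E)=\emptyset$. With $g=2$, the module $E$ satisfies \eqref{H} with $\frac12(\hgt\p-g)$ rounded down. It also satisfies \ref{Main}(a) and \ref{Main}(b) with $s=5$, $k=2$ and $t=1$.

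We show that $\R(E)$ is not Cohen-Macaulay. On $Y$ there is an exact Koszul complex
$$0\to{\textstyle\bigwedge^2}\mathcal{Z}\to\mathcal{Z}\otimes F\to\Sym^2(F)|_Y\to E^2|_Y\to0.$$
Each component of the first map is a multiple of some $x_a$, so this map induces zero on $H^2(Y,-)$. Its cokernel $\mathcal{B}$ therefore has $H^1(Y,\mathcal{B})\neq0$. Since $H^1(Y,\mathcal{O}_Y)=0$, the map $\Sym^2(F)\to\Gamma(Y,E^2|_Y)$ is not onto. Its image is $E^2$, so $\depth E^2=1$. If $\R(E)$ were Cohen-Macaulay, \eqref{Burch} would give $\depth E^2\geq5+e-\ell(E)\geq2$.
\end{ex}

\end{document}
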